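\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\setminus\smallsetminus
\let\onto\twoheadrightarrow
\def\Sch{\mathop{\rm Sch}\nolimits}
\def\Fr{\mathop{\rm Fr}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\ab{{\rm ab}}
\def\id{{\rm id}}
\def\strong{{\rm strong}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\def\NextEq{\setcounter{equation}{\value{Thm}}\addtocounter{Thm}{1}}
\def\qed{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\qed}
\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\qed}

\begin{document}

\title{A Short Proof that Almost All\\ Schur $\sigma$-Groups are Strong}
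\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $p$, the Galois group of the $p$-class field tower of an imaginary
quadratic field has a presentation with equally many generators and relations,
all inverted by complex conjugation. In addition, its open subgroups have finite
abelianization. Pink and Rubio showed that the first property implies the second
with probability~$1$ when the relations are drawn at random. Their proof rests
on a character computation for open subgroups of free pro-$p$-groups.

We give a short and self-contained proof of their theorem. It consists of one
sum over coset representatives and one determinant, and it needs no
representation theory. We also include brief derivations of the underlying
probability measure and of its values on the basic open sets.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

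Let $p$ be an odd prime. The Galois group $G_K$ of the $p$-class field tower of
an imaginary quadratic field $K$ is a pro-$p$-group on which complex conjugation
acts by an automorphism $\sigma$ with $\sigma^2=1$. Call an element \emph{odd}
if $\sigma$ inverts it. By Koch-Venkov \cite{KV}, there is an integer $n$ such
that $G_K$ can be presented with $n$ odd generators and $n$ odd relations. In
the terminology of Pink-Rubio \cite{PR}, a group with such a presentation is a
\emph{weak Schur $\sigma$-group}. It is a \emph{strong Schur $\sigma$-group} if
all its open subgroups have finite abelianization. The finiteness of class
numbers shows that $G_K$ is strong.

\medskip
Extending the heuristic of Cohen and Lenstra \cite{CL}, Boston-Bush-Hajir
\cite{BBH} proposed to model $G_K$ by choosing the odd relations at random.
Liu-Wood-Zureick-Brown \cite{LWZB} did the same for more general families of
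fields. Pink and Rubio turned this model into a probability measure $\mu_\infty$
on a topological space $\Sch$, whose points are the isomorphism classes of weak
Schur $\sigma$-groups. Answering in this setting a question from
\cite[\S1.5]{LWZB}, they proved in \cite[Thm.\,11.4]{PR} that \emph{the strong
Schur $\sigma$-groups form a countable intersection of open subsets of $\Sch$,
of measure~$1$.} Our purpose is to give a simpler proof of this result, which
appears below as Theorem~\ref{Main}.

\medskip
We keep the first step of \cite{PR}. Let $F_n$ be the free pro-$p$-group on odd
generators $x_1,\ldots,x_n$. As it has only countably many open subgroups, one
may fix a $\sigma$-invariant open normal subgroup~$N$. One must then show that
almost all $n$-tuples of odd elements of $N_\ab$ generate a
$\BZ_p[F_n/N]$-submodule of finite index. The difficulty is to see that there is
even one such tuple.

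In \cite[\S5]{PR} this is deduced from a full description of the representation
of $(F_n/N)\rtimes\{1,\sigma\}$ on $N_\ab\otimes\BQ_p$. That description
requires Schreier's theorem, explicit free generators for subgroups with cyclic
quotient, an induction to find the trace of~$\sigma$, a study of conjugacy in
the semidirect product, and a comparison of characters.

\medskip
Instead we write the tuple down. Summing over coset representatives produces a
$\sigma$-equivariant crossed homomorphism $c\colon F_n\to N_\ab$ whose
restriction to $N$ is $2\,[F_n:N]$ times the projection. The elements
$$v_j\ :=\ c(x_j)-c(x_j^{-1})\qquad(1\le j\le n)$$
are visibly odd, and the submodule that they generate contains all values of~$c$
(see Proposition \ref{OneTuple}). It therefore has finite index. The freeness of
$F_n$ plays no role in this.

To pass from the one tuple $v$ to almost all tuples~$w$, we note that $w+tv$ can
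fail only when $-t$ is an eigenvalue of a certain matrix depending on~$w$. The
translation invariance of the measure does the rest (see Proposition
\ref{AlmostAll}). This replaces the appeal in \cite{PR} to a theorem on the
measure of $p$-adic subvarieties. For the topological half of the theorem we use
Nakayama's lemma, where \cite{PR} uses compactness and separation properties
of~$\Sch$.

\medskip
The sum that defines $c$ is classical. It is the corestriction of the projection
$N\to N_\ab$ (see \cite[Ch.\,I \S5]{NSW}), and the same averaging proves the
splitting theorem of Gasch\"utz \cite{Ga}. Our contribution is the observation
that it yields the required odd elements at once. We do not recover the full
description of $N_\ab\otimes\BQ_p$ in \cite[Thm.\,5.9]{PR}, which turns out to
be unnecessary.

Among related work, Wilkes \cite{Wi} uses the same reduction to $N_\ab$ for
discrete random groups, but lets the number of relations depend on the index
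of~$N$. Recently Shusterman-Zimmerman \cite[Thm.\,1.3]{SZ} have shown, under a
representation theoretic hypothesis, that in the random profinite groups of
Sawin-Wood \cite{SW} all open subgroups almost surely have finite
abelianization. Their theorem allows other groups than $\{1,\sigma\}$ and treats
infinitely many primes at once, and we do not claim to reprove it. It concerns
measures that are characterized by their moments, so that an application to
$\mu_\infty$ requires a comparison of the two models. The proof below involves
no moments and works directly with the random relations.

\medskip
The sections are arranged as follows. Section \ref{SPPG} lists the textbook
facts that we use and describes the Haar measure on odd elements. Section
\ref{Ab} contains the core of the argument. In Section \ref{Space} we set up the
probability space, and in Section \ref{Strong} we deduce the theorem. Section
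\ref{Comp} is not needed for that; it derives the remaining principal formula of
\cite{PR} by a double count. No result of \cite{PR} is used in any proof.

\section{$\sigma$-Pro-$p$-groups}
\label{SPPG}

We fix a prime $p>2$. Subgroups of pro-$p$-groups are closed, homomorphisms are
continuous, and generation is meant topologically. We write $G_\ab$ for the
abelianization of~$G$, and $\Fr(G)$ for its Frattini subgroup, and $D_i(G)$ for
the terms of its Zassenhaus filtration. We set $d_G:=\dim_{\BF_p}G/\Fr(G)$. The
following facts can be found in \cite[\S3.9]{NSW}, \cite[\S2.5]{RZ}, and
\cite[Ch.\,11]{DDMS}, respectively.

\begin{Prop}\label{Facts}
Let $G$ be a finitely generated pro-$p$-group.
\begin{enumerate}
\item[(a)] A subset generates $G$ if and only if its image generates $G/\Fr(G)$.
A subset of a normal subgroup $K$ generates $K$ as a normal subgroup if and only
if its image generates $K/\Fr(K)[G,K]$.
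\item[(b)] There are at most countably many open subgroups of~$G$, and each is
finitely generated. Every surjective endomorphism of $G$ is bijective.
\item[(c)] The $D_i(G)$ are open characteristic subgroups and form a descending
neighborhood basis of~$1$, with $D_2(G)=\Fr(G)$. Any surjection $G\onto H$ maps
$D_i(G)$ onto $D_i(H)$.
\end{enumerate}
\end{Prop}

A \emph{$\sigma$-pro-$p$-group} is a pro-$p$-group $G$ on which a group
$\{1,\sigma\}$ of order $2$ acts, written $g\mapsto{}^\sigma g$. The prefix
$\sigma$ on a homomorphism means that it is equivariant. We let $G^-$ denote the
closed set of \emph{odd} elements, that is, of all $r\in G$ with
${}^\sigma r=r^{-1}$. The group $G$ acts on $G^-$ by
$$g*r\ :=\ g\cdot r\cdot{}^\sigma g^{-1}.$$
The idea of parametrizing odd elements by this action is already present in
\cite{BBH} and \cite{LWZB}.

\begin{Prop}\label{Haar}
Let $G$ be a finitely generated $\sigma$-pro-$p$-group.
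\begin{enumerate}
\item[(a)] There is a unique $G$-invariant Borel probability measure on~$G^-$,
called its \emph{Haar measure}.
\item[(b)] Any surjective $\sigma$-homomorphism $G\onto H$ maps $G^-$ onto $H^-$
and sends the Haar measure to the Haar measure.
\end{enumerate}
\end{Prop}

\begin{Proof}
Since $\frac12\in\BZ_p$, any $r\in G^-$ has the odd square root $r^{1/2}$, and
$r=r^{1/2}*1$. Thus $G^-=G*1$ is a homogeneous space under a compact group,
which gives~(a). In (b) the image of $G*1$ is $H*1$, and the image of a
$G$-invariant measure is $H$-invariant.
\end{Proof}

In particular the Haar measure induces the uniform distribution on $H^-$ for
every finite $\sigma$-quotient $H$ of~$G$. It is therefore the measure used in
\cite[\S4]{PR}. On $(G^-)^n$ we always take the product of the Haar measures.
For a tuple $r=(r_1,\ldots,r_n)\in(G^-)^n$ we write $N_r$ for the smallest
normal subgroup of $G$ containing all~$r_j$. It is $\sigma$-invariant.

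\section{Abelianizations of open subgroups}
\label{Ab}

Throughout this section $F$ is any $\sigma$-pro-$p$-group that is generated by
odd elements $x_1,\ldots,x_n$, and $N$ is a $\sigma$-invariant open normal
subgroup of index~$q$. We write $A:=N_\ab$ additively and denote the class of
$a\in N$ by~$[a]$. By Proposition \ref{Facts} (b) this is a finitely generated
$\BZ_p$-module. It carries an action of~$\sigma$, and an action
$g[a]:=[gag^{-1}]$ of $F$ that factors through $F/N$.

\begin{Prop}\label{OneTuple}
There exist $v_1,\ldots,v_n\in A^-$ such that the $\BZ_p[F/N]$-submodule $M$
generated by them contains~$qA$.
\end{Prop}

\begin{Proof}
Choose a system of representatives $T$ for $F/N$, and let $\overline{g}\in T$
denote the representative of~$gN$. Define a continuous map
$$b_T\colon\ F\longrightarrow A,\quad
g\longmapsto \sum_{t\in T}\,\bigl[\,gt\cdot\overline{gt}^{\,-1}\bigr].$$
For $a\in N$ we have $\overline{at}=t$ and hence $b_T(a)=q[a]$. For $g,h\in F$
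the element $u:=\overline{ht}$ runs through $T$ when $t$ does, and
$$ght\cdot\overline{ght}^{\,-1}\ =\
g\bigl(ht\cdot\overline{ht}^{\,-1}\bigr)g^{-1}\cdot
\bigl(gu\cdot\overline{gu}^{\,-1}\bigr).$$
Summing over $t$ gives $b_T(gh)=g\,b_T(h)+b_T(g)$. The set $T':={}^\sigma T$ is
another system of representatives, and applying $\sigma$ to the definition shows
that $\sigma b_T(g)=b_{T'}({}^\sigma g)$, and likewise with $T$ and $T'$
interchanged. For all $g,h\in F$ and $a\in N$ the map $c:=b_T+b_{T'}$ thus
satisfies
\NextEq
\begin{equation}\label{Cocycle}
c(gh)=c(g)+g\,c(h),\qquad c({}^\sigma g)=\sigma c(g),\qquad c(a)=2q[a].
\end{equation}

Put $v_j:=c(x_j)-c(x_j^{-1})$. This is odd, because $\sigma$ interchanges $x_j$
and~$x_j^{-1}$. Since $M$ is closed and $F$-invariant, the first formula in
\eqref{Cocycle} shows that $c^{-1}(M)$ is a closed subgroup of~$F$. The same
formula with $(g,h)=(x_j^{-1},x_j^2)$ gives $c(x_j^2)=x_jv_j\in M$. As $p$ is
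odd, the elements $x_j^2$ generate~$F$. Hence $c^{-1}(M)=F$, and so $M$ contains
$c(N)=2qA=qA$.
\end{Proof}

\begin{Prop}\label{AlmostAll}
The set of $r\in(N^-)^n$ such that $(N/N_r)_\ab$ is infinite is contained in a
closed subset of $(F^-)^n$ of measure~$0$.
\end{Prop}

\begin{Proof}
Restrict the Haar measure of $(F^-)^n$ to $(N^-)^n$, and let $\lambda$ be its
image on $(A^-)^n$. The action of $a\in N$ on $N^-$ preserves the measure and
induces the translation by $(1-\sigma)[a]$ on~$A^-$. Since $(1-\sigma)A=A^-$,
the measure $\lambda$ is translation invariant. Its total mass is at most~$1$.

Set $V:=A\otimes_{\BZ_p}\BQ_p$, and associate to any $w\in(A^-)^n$ the linear
map
$$L_w\colon\ \BQ_p[F/N]^n\longrightarrow V,\quad
(\xi_1,\ldots,\xi_n)\longmapsto \xi_1w_1+\ldots+\xi_nw_n.$$
For the tuple $v$ from Proposition \ref{OneTuple} this map is surjective, so it
has a $\BQ_p$-linear right inverse~$R$. Consider the closed set
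$$Z\ :=\ \bigl\{w\in(A^-)^n\bigm|\det(L_wR)=0\bigr\}.$$
For fixed $w$ the expression $\det(L_{w+tv}R)=\det(L_wR+t\cdot\id_V)$ is a monic
polynomial in $t$ of degree $\dim V$. Thus $w$ lies in $Z-tv$ for at most
$\dim V$ integers~$t$. Integrating over $w$ we obtain
$$\sum_{t\in\BZ}\lambda(Z)\ =\ \sum_{t\in\BZ}\lambda(Z-tv)\ \le\ \dim V,$$
and therefore $\lambda(Z)=0$.

Now let $r\in(N^-)^n$ be a tuple whose image $w$ is not in~$Z$. Then $L_w$ is
surjective, so the $\BZ_p[F/N]$-submodule generated by $w_1,\ldots,w_n$ has
finite index in~$A$. The quotient by this submodule is $(N/N_r)_\ab$, which is
thus finite. Hence the inverse image of $Z$ in $(N^-)^n$ is the desired subset.
\end{Proof}

\section{The probability space}
\label{Space}

We now recall the definitions of \cite[\S\S7--9]{PR}. Let $F_n$ be the free
pro-$p$-group on $x_1,\ldots,x_n$, with the action of $\sigma$ that inverts
each~$x_j$. The \emph{weak Schur $\sigma$-groups} are, up to
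$\sigma$-isomorphism, the groups $G_r:=F_n/N_r$ with $n\ge0$ and
$r\in(F_n^-)^n$. Their $\sigma$-isomorphism classes $[G]$ form the set $\Sch$,
and those with $d_G=d$ form the subset $\Sch_d$. For each $i\ge2$ the sets
$$U_{i,G}\ :=\ \bigl\{[H]\in\Sch\bigm|
H/D_i(H)\ \hbox{is $\sigma$-isomorphic to}\ G/D_i(G)\bigr\}$$
partition $\Sch$, and these partitions become finer as $i$ grows. We give $\Sch$
the topology with basis the $U_{i,G}$. Each $\Sch_d$ is open, since $d_G$
depends only on $G/D_2(G)$.

The group $G_r/D_i(G_r)=F_n/N_rD_i(F_n)$ depends only on $r$ modulo $D_i(F_n)$.
The map $(F_n^-)^n\to\Sch$, $r\mapsto[G_r]$ is therefore continuous, and we let
$\mu_n$ be the image of the Haar measure under it. The measure $\mu_\infty$ is
defined as the limit of the~$\mu_n$. To keep the article self-contained we
verify that this limit exists, by a condensed form of the argument for
\cite[Thm.\,9.7]{PR}. For $0\le k\le\infty$ put
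$C_k:=\prod_{j=1}^k(1-p^{-j})>0$.

\begin{Prop}\label{Limit}
There is a probability measure $\mu_\infty$ on $\Sch$ such that
$\mu_n(B)\to\mu_\infty(B)$ for every Borel set~$B$. On $\Sch_d$ it is equal to
$C_\infty C_d^{-2}\mu_d$.
\end{Prop}

\begin{Proof}
Let $\nu_d$ be the distribution of $[G_s]$ for a Haar random
$s\in(\Fr(F_d)^-)^d$. This is a probability measure on $\Sch_d$. Choose
$r\in(F_n^-)^n$ at random. By Proposition \ref{Haar} (b) its reduction $\bar r$
modulo $\Fr(F_n)$ is a uniformly distributed $n\times n$-matrix over~$\BF_p$. We
claim that, conditioned on any value of $\bar r$ of rank $n-d$, the class
$[G_r]$ has distribution~$\nu_d$.

Renumber the relations so that $\bar r_{d+1},\ldots,\bar r_n$ are linearly
independent. The $r_j$ remain independent under the conditioning, so by Fubini's
theorem we may also fix $r_{d+1},\ldots,r_n$. Together with $d$ suitable
elements among the $x_j$ they generate~$F_n$. By Proposition \ref{Facts}~(b)
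these $n$ odd elements are the images of $x_1,\ldots,x_n$ under a
$\sigma$-automorphism. Hence there is a surjective $\sigma$-homomorphism
$\pi\colon F_n\onto F_d$ whose kernel is the normal subgroup generated by
$r_{d+1},\ldots,r_n$. Then $[G_r]=[G_s]$ for $s:=(\pi(r_1),\ldots,\pi(r_d))$.
The entries $s_j$ are independent. They lie in $\Fr(F_d)^-$, because $\bar r_j$
lies in the span of $\bar r_{d+1},\ldots,\bar r_n$. For $j\le d$ the conditional
distribution of $r_j$ is invariant under the $*$-action of $\Fr(F_n)$, so that
of $s_j$ is invariant under $\pi(\Fr(F_n))=\Fr(F_d)$. The claim now follows from
Proposition \ref{Haar}~(a).

The proportion of $n\times n$-matrices over $\BF_p$ of rank $n-d$ is
$p^{-d^2}C_n^2/(C_d^2C_{n-d})$ (see \cite{FA}). Thus
$$\mu_n\ =\ \sum_{d=0}^n\ p^{-d^2}\,\frac{C_n^2}{C_d^2\,C_{n-d}}\cdot\nu_d.$$
The coefficient of $\nu_d$ is at most $p^{-d^2}C_\infty^{-3}$. It is equal to
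$p^{-d^2}$ for $n=d$ and tends to $p^{-d^2}C_\infty C_d^{-2}$ for $n\to\infty$.
Both assertions follow by dominated convergence.
\end{Proof}

\section{Strong Schur $\sigma$-groups}
\label{Strong}

Let $\Sch^\strong$ be the set of $[G]\in\Sch$ such that $H_\ab$ is finite for
all open subgroups $H$ of~$G$. We can now prove the theorem of Pink and Rubio:

\begin{Thm}\label{Main}
We have $\mu_\infty(\Sch^\strong)=1$, and $\Sch^\strong$ is the intersection of
countably many open subsets of $\Sch$.
\end{Thm}

As in \cite{PR}, the open subsets in question are
$$S_i\ :=\ \bigl\{[G]\in\Sch\bigm| D_i(G)_\ab\ \hbox{is finite}\bigr\}
\qquad\hbox{for } i\ge1.$$

\begin{Lem}\label{Open}
Each $S_i$ is open.
\end{Lem}

\begin{Proof}
Take $[G]\in S_i$, put $d:=d_G$, and let $p^k$ annihilate $D_i(G)_\ab$. For any
finitely generated pro-$p$-group $H$ let $E(H)$ be the subgroup generated by the
commutators and the $p^{k+1}$-th powers of elements of $D_i(H)$. Its formation
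commutes with surjective homomorphisms. Since $E(F_d)$ is open, it contains
$D_j(F_d)$ for some $j\ge2$. Whenever $d_H=d$ we thus have
$D_j(H)\subset E(H)$, so that $D_i(H)/E(H)$ is determined by $H/D_j(H)$.

Now let $[H]\in U_{j,G}$ and $B:=D_i(H)_\ab$. Then $d_H=d$, and so
$B/p^{k+1}B\cong D_i(G)/E(G)$ is annihilated by~$p^k$. This means that
$p^kB=p^{k+1}B$. As $B$ is a finitely generated $\BZ_p$-module, Nakayama's lemma
gives $p^kB=0$, and $B$ is finite. Therefore $U_{j,G}\subset S_i$.
\end{Proof}

\begin{Proofof}{Theorem \ref{Main}}
For $[G]\in\Sch$ all $D_i(G)$ are open. Conversely, any open subgroup $H$
contains some $D_i(G)$, and then the image of $D_i(G)_\ab$ has finite index
in~$H_\ab$. Thus $\Sch^\strong=\bigcap_iS_i$. In view of Lemma \ref{Open} it
remains to show that $\mu_\infty(S_i)=1$ for each~$i$.

For any $r\in(F_n^-)^n$ we have $D_i(G_r)=N/N_r$, where $N:=N_rD_i(F_n)$ is a
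$\sigma$-invariant open normal subgroup of $F_n$ with $r\in(N^-)^n$. If
$[G_r]\notin S_i$, then $r$ lies in the null set that Proposition
\ref{AlmostAll} attaches to~$N$. Since $F_n$ has at most countably many open
subgroups, it follows that $\mu_n(S_i)=1$. Letting $n\to\infty$ we conclude that
$\mu_\infty(S_i)=1$.
\end{Proofof}

\section{Computing probabilities}
\label{Comp}

For completeness we show how the formula of \cite[Prop.\,10.2]{PR} follows from
Propositions \ref{Haar} and \ref{Limit}. We count surjections with prescribed
kernel, a method that goes back to Friedman-Washington \cite{FW} and is used for
non-abelian groups in \cite{LWZB}.

Fix an open normal subgroup $D$ of $F_n$ which lies in $\Fr(F_n)$ and is stable
under the group $\Aut_\sigma(F_n)$ of $\sigma$-automorphisms, and hence
under~$\sigma$. Suppose that $\phi,\psi\colon F_n\onto H$ are surjective
$\sigma$-homomorphisms with $d_H=n$. By Proposition \ref{Haar} (b) there are odd
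elements $y_j$ with $\phi(y_j)=\psi(x_j)$. They generate~$F_n$, because $\phi$
is bijective on Frattini quotients. So $x_j\mapsto y_j$ defines an element
$\alpha\in\Aut_\sigma(F_n)$ with
\NextEq
\begin{equation}\label{Lift}
\psi\ =\ \phi\circ\alpha.
\end{equation}
In particular $H_D:=H/\phi(D)$ does not depend on~$\phi$.

The proof of Proposition \ref{Limit} shows that every class in $\Sch_n$ is
represented by a group $G=G_s$ with $s\in(\Fr(F_n)^-)^n$. Fix such a group, let
$m$ be the least number of generators of $N_sD/D$ as a normal subgroup of
$F_n/D$, and put
$$U_{D,G}\ :=\ \bigl\{[H]\in\Sch_n\bigm|
H_D\ \hbox{is $\sigma$-isomorphic to}\ G_D\bigr\}.$$
This set is open, because $H_D$ depends only on $H/D_i(H)$ once
$D_i(F_n)\subset D$.

\begin{Prop}\label{Mass}
We have
$$\mu_\infty(U_{D,G})\ =\ \frac{C_\infty}{C_{n-m}\cdot|\Aut_\sigma(G_D)|}.$$
\end{Prop}

\begin{Proof}
For a random $r\in(F_n^-)^n$ let $e(r)$ be the number of surjective
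$\sigma$-homomorphisms $\phi\colon F_n\onto G_D$ with kernel $N_rD$. It is
$|\Aut_\sigma(G_D)|$ if $[G_r]\in U_{D,G}$, and $0$ otherwise. We compute its
expectation by summing over~$\phi$.

Put $K:=N_sD$ and $W:=K/D\Fr(K)[F_n,K]$. By Proposition \ref{Facts} (a) the
$\BF_p$-vector space $W$ has dimension~$m$, and $N_rD=K$ if and only if the
$r_j$ lie in $K$ and span~$W$. As the odd elements $s_j$ span~$W$, we have
$W=W^-$. By Proposition \ref{Haar} all $r_j$ lie in $K$ with probability
$|G_D^-|^{-n}$, and under this condition their images in $W$ are independent and
uniform. They then span $W$ with probability $C_n/C_{n-m}$. Hence $N_rD=K$ holds
with probability $|G_D^-|^{-n}C_n/C_{n-m}$. By \eqref{Lift} the same is true for
the kernel of any $\phi$ in place of~$K$, since $\Aut_\sigma(F_n)$ preserves $D$
and the Haar measure.

The surjections $\phi$ correspond to the tuples in $(G_D^-)^n$ that map to a
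basis of $G_D/\Fr(G_D)\cong\BF_p^n$. By Proposition \ref{Haar} (b) there are
$C_n|G_D^-|^n$ of them. The expectation of $e(r)$ is therefore
$$|\Aut_\sigma(G_D)|\cdot\mu_n(U_{D,G})\ =\ C_n^2/C_{n-m},$$
and Proposition \ref{Limit} converts this into the stated formula.
\end{Proof}

\end{document}
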